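\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\VI}{\mathbf{VI}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}[1]{\mathrm{H}^{\VI}_{#1}}
\newcommand{\lc}[1]{\mathrm{H}_{\mathfrak m}^{#1}}
\newcommand{\co}{\mathrm{H}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\St}{St}
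\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\title{Regularity of $\VI$-modules and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Nagpal, we show that local cohomology determines the regularity of a $\VI$-module in non-describing characteristic. We also find the sharp range in which the $\VI$-homology attains this regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite field $\F$ with $q$ elements and a commutative ring $\kk$. Let $\VI$ be the category of finite-dimensional $\F$-vector spaces and linear injections. A $\VI$-module is a functor $V$ from $\VI$ to $\kk$-modules. Its value at $W$ is written $V_W$, so that $V_n:=V_{\F^n}$ is a representation of $G_n:=\GL_n(\F)$. We put $\deg V:=\sup\{n: V_n\neq0\}$, with $\deg 0=-1$. The \emph{non-describing characteristic} case is the one where $q\in\kk^\times$.

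\para{$\VI$-homology and regularity.}
Let $\hv{a}$ be the left derived functors of
\[
\hv0(V)_W:=\coker\Big(\bigoplus_{U\subsetneq W}V_U\to V_W\Big),
\]
and put
\[
t_a(V):=\deg\hv a(V),\qquad \reg(V):=\sup\{t_a(V)-a: a\ge1\}.
\]
Thus $t_a(V)$ measures the degrees of the $a$-th syzygies. We call $V$ \textbf{presented in finite degrees} if $t_0(V),t_1(V)<\infty$, and \textbf{acyclic} if $\hv a(V)=0$ for all $a\ge1$.

\para{Torsion and local cohomology.}
An element of $V_W$ is \textbf{torsion} if some injection $W\to W'$ kills it. The torsion elements form a submodule $\lc0(V)$. The right derived functors $\lc j$ of $\lc 0$ are the \textbf{local cohomology} functors, and we put $h^j(V):=\deg\lc j(V)$. The \textbf{shift} of $V$ by a vector space $X$ is $(\Sigma^XV)_W:=V_{W\oplus X}$.

For $\FI$-modules the relation between these two families of invariants is well understood. The regularity is finite \cite{CE}, and the sequence $t_a-a$ increases weakly \cite{Gan}. Its limit is $\max(h^j+j)$, as conjectured by Li--Ramos \cite{LR} and proved by Nagpal--Sam--Snowden \cite{NSS}. Bahran \cite{Bah} showed that if $\gamma$ is the least index attaining this maximum, then the limit is reached for $a\ge\max\{1,2h^\gamma-\gamma\}$. He improved this to $a\ge\max\{1,h^\gamma-\gamma\}$ when $2\in\kk^\times$, and conjectured that the better range holds over every ring. For $\VI$-modules, one has upper bounds.

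\begin{thm}[{\cite[Theorems 1.2, 1.7 and \S5]{Nag}, \cite[Theorem 3.2]{GL}}]\label{known}
Let $\kk$ be noetherian with $q\in\kk^\times$, and let $V$ be a finitely generated $\VI$-module.
\begin{enumerate}
\item $\Sigma^XV$ is acyclic whenever $\dim X$ is large enough.
\item If $V$ is not acyclic, then $\reg(V)\le\max\{h^j(V)+j:\lc j(V)\ne0\}<\infty$.
\item If $V$ is not acyclic, then $\reg(V)\le t_0(V)+t_1(V)-1$.
\end{enumerate}
\end{thm}

Nagpal asked whether the first inequality in (2) is always an equality \cite[\S1.4, last question]{Nag}. Our main theorem shows that it is, and says where in the resolution the equality becomes visible.

\para{Critical indices.}
We call $j$ \textbf{critical} for $V$ if $\lc j(V)\neq0$ and $h^j(V)+j\ge h^i(V)+i$ for every $i$ with $\lc i(V)\neq0$.

\begin{thmx}\label{main}
Let $\kk$ be a commutative ring with $q\in\kk^\times$. Let $V$ be a $\VI$-module that is presented in finite degrees and is not acyclic.
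\begin{enumerate}
\item $\reg(V)=\max\{h^j(V)+j:\lc j(V)\neq0\}<\infty$.
\item $0\le t_1(V)-1\le t_2(V)-2\le t_3(V)-3\le\cdots$.
\item If $j$ is any critical index of $V$, then $t_a(V)-a=\reg(V)$ for all
\[
a\ge\max\{1,\,h^j(V)-j\}.
\]
\end{enumerate}
The range in \emph{(3)} is sharp. For all $j\ge0$ and $h\ge j+2$, there is a finitely generated $V$ over $\mathbb Q$ whose only critical index is $j$, with $h^j(V)=h$ and $t_a(V)-a<\reg(V)$ for $1\le a<h-j$.
\end{thmx}

The range can be restated using only a presentation.

\begin{corx}
In Theorem \ref{main}, suppose that $t_0(V)\le g$ and $t_1(V)\le r$, where $g\le r$. Then $t_a(V)-a=\reg(V)$ for all $a\ge\max\{1,g+r-1\}$.
\end{corx}
\begin{proof}
For a critical index $j$ we have $h^j(V)-j\le h^j(V)+j=\reg(V)$, and $\reg(V)\le g+r-1$ by Proposition \ref{shift}.
\end{proof}

\para{The Steinberg algebra.}
The same tools give a finiteness theorem for all syzygies at once. A module $N$ over the Koszul dual of $\VI$, which we call the \textbf{Steinberg algebra}, consists of $\kk$-modules $N_W$ and maps $N_H\to N_W$ for all hyperplanes $H\subset W$. These data are functorial for isomorphisms. They are required to satisfy one relation: for $U\subset W$ of codimension two, the $q+1$ composites $N_U\to N_H\to N_W$ add up to zero.

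\begin{thmx}\label{fg}
Let $\kk$ be a field with $q\neq0$ in $\kk$, and let $V$ be a finitely generated $\VI$-module. Then $W\mapsto\bigoplus_{a\ge0}\hv a(V)_W^*$ is a finitely generated module over the Steinberg algebra.
\end{thmx}

The $\FI$ analogue in characteristic zero is due to Sam--Snowden \cite{SS16}.

\para{Method.}
As in \cite{NSS}, we replace $V$ by a complex with torsion cohomology and filter its Koszul complex by degree. A class in degree $h$ contributes a parabolically induced Steinberg representation to $\hv\star(V)_n$, and one must show that classes of lower degree cannot cancel this contribution. In \cite{NSS} and \cite{Bah} this is done with an invariant of symmetric group representations. For $G_n$ the competing contributions are hard to tell apart; for instance, for every fixed $h$ their dimensions have the same order $q^{\binom n2}$.

We do not try to distinguish them as representations. Instead we construct cocycles on the Koszul complex that recover the degree $h$ part of any complex as soon as $n\ge2h$ (Theorem \ref{unit}). They are built from Gelfand--Graev idempotents and Kondo's matrix Gauss sum \cite{Kon}, and their only denominators are powers of $q$.

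Theorem \ref{main}(1) can fail when $q$ is not invertible (Remark \ref{equal}), but one inequality may survive.

\begin{ques}
Does $\lc j(V)\neq0$ imply $\reg(V)\ge h^j(V)+j$ over an arbitrary $\kk$?
\end{ques}

\section{Closed chains and the ideal $\fa_{h,n}$}\label{sec:chains}

In this section $q\in\kk^\times$, and $\kk$ contains an element $\zeta$ with $1+\zeta+\dots+\zeta^{p-1}=0$, where $p=\operatorname{char}\F$. Put $\psi(t):=\zeta^{\operatorname{Tr}_{\F/\F_p}(t)}$, so that $\sum_{t\in\F}\psi(t)=0$. Every representation of the additive group of a finite $\F$-vector space is then the direct sum of its eigenspaces for the characters $\psi\circ\lambda$, with $\lambda$ linear. For a $p$-group $N$ we write $e_N$ for the averaging idempotent.

Let $L_n\subset G_n$ be the lower unitriangular group. A composition $\alpha$ of $n$ cuts $\{1,\dots,n\}$ into consecutive blocks. It defines a character and an idempotent
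\[
\psi_\alpha(u):=\psi\Big(\sum_{i,\,i+1\text{ in one block}}u_{i+1,i}\Big),\qquad
e_\alpha:=\frac1{|L_n|}\sum_{u\in L_n}\psi_\alpha(u)^{-1}u .
\]
For the composition with one part we write $\psi_n$ and $e_n$. The next lemma is classical (cf.\ \cite{Gel}).

\begin{lem}\label{gg}
The $e_\alpha$ generate $\kk G_n$ as a two-sided ideal.
\end{lem}
\begin{proof}
It suffices to show that every $\kk G_n$-module $M\ne0$ has $e_\alpha M\neq0$ for some $\alpha$. Let $L^{(i)}\subset L_n$ consist of the matrices whose off-diagonal entries lie in the first $i$ columns. Suppose that $1\le i<n$, and that $M'\neq0$ is the eigenspace of $L^{(i-1)}$ for the restriction of some $\psi_\alpha$.

Consider the column group $C\cong\F^{n-i}$ of the $i$-th column, and the group $G_{n-i}$ acting on the last $n-i$ coordinates. Both normalize $L^{(i-1)}$ and fix this character, so they act on $M'$. Moreover $G_{n-i}$ permutes the nonzero linear forms on $C$ transitively. Hence the trivial character or $u\mapsto\psi(u_{i+1,i})$ occurs in $M'|_C$. So $L^{(i)}$ has a nonzero eigenspace of the same kind, and we continue until $L^{(n-1)}=L_n$.
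\end{proof}

\begin{defn}
Let $\dim W=n$. A \textbf{marked flag} of level $m$ in $W$ is an injection $f\colon\F^m\to W$ together with subspaces $f(\F^m)=U_m\subset U_{m+1}\subset\dots\subset U_n=W$, where $\dim U_i=i$. A basis $x_1,\dots,x_n$ of $W$ determines a marked flag
\[
[x_1,\dots,x_m\mid x_{m+1},\dots,x_n].
\]
A \textbf{panel} is a set of $q+1$ flags obtained by varying one $U_i$ with $m<i<n$ and fixing all other data. Let $\C_m(W)$ be the free $\kk$-module on the marked flags of level $m$, modulo the sums over panels.
\end{defn}

The group $\GL(W)$ acts on $\C_m(W)$ on the left, and $G_m$ acts on the right by $f\mapsto fg$. In terms of bases, the defining relation reads
\begin{equation}\label{panel}
[\cdots\mid\cdots y,x\cdots]=-\sum_{t\in\F}[\cdots\mid\cdots x+ty,y\cdots].
\end{equation}
Suppose $\eps\in\kk[\GL(W)]$ satisfies $\eps\nu=\eps$ for all the transvections $\nu\colon x\mapsto x+ty$ that fix the other basis vectors. Then \eqref{panel} gives
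\begin{equation}\label{swap}
\eps[\cdots\mid\cdots y,x\cdots]=-q\,\eps[\cdots\mid\cdots x,y\cdots].
\end{equation}

Let $\delta\colon\C_m(W)\to\C_{m-1}(W)$ move the bar one step to the left. If $g\in G_m$ stabilizes $\F^{m-1}$, then $\delta(cg)=\delta(c)\,g|_{\F^{m-1}}$. We say that $c$ \textbf{vanishes along} a hyperplane $H\subset\F^m$ if $\delta(cg)=0$ for one, and hence every, $g$ with $g\F^{m-1}=H$. We call $c$ \textbf{closed} if it vanishes along all hyperplanes. For $m=0$ every $c$ is closed.

A basis $w$ of $W$ defines a linear map $\langle-,w\rangle\colon\C_m(W)\to\kk G_m$. It sends
\[
[w_1,\dots,w_m\mid w_{\sigma(m+1)},\dots,w_{\sigma(n)}]\,g\ \longmapsto\ \sgn(\sigma)\,g
\]
for $g\in G_m$ and a permutation $\sigma$, and it sends all other marked flags to $0$. This is well defined, because a panel contains either none of these flags or exactly two, with the same $g$ and opposite signs.

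\begin{defn}
Let $\fa_{h,n}\subseteq\kk G_h$ be the span of the elements $\langle c,w\rangle$, where $w$ is a basis of an $n$-dimensional space $W$ and $c\in\C_h(W)$ is closed.
\end{defn}

Replacing $c$ by $cg$, or $(w_1,\dots,w_h)$ by $(w_1,\dots,w_h)g$, shows that $\fa_{h,n}$ is a two-sided ideal. Clearly $\fa_{0,n}=\kk$.

\begin{thm}\label{unit}
If $n\ge2h$, then $\fa_{h,n}=\kk G_h$.
\end{thm}

The proof rests on two constructions of closed chains.

\begin{prop}\label{product}
Let $h=h'+h''$ and $n=n'+n''$, and put $N_0:=1+\Hom(\F^{h''},\F^{h'})\subset G_h$. If $\fa_{h',n'}$ and $\fa_{h'',n''}$ are the unit ideals, then $e_{N_0}\in\fa_{h,n}$.
\end{prop}
\begin{proof}
Let $W=W'\oplus W''$, with summands of dimensions $n'$ and $n''$, and put $N:=1+\Hom(W'',W')$. The rule
\[
[x'\mid y']\times[x''\mid y'']:=[x',x''\mid y',y'']
\]
defines a product $\C_{m'}(W')\otimes\C_{m''}(W'')\to\C_{m'+m''}(W)$. Given closed chains $c'\in\C_{h'}(W')$ and $c''\in\C_{h''}(W'')$, put $c:=e_N(c'\times c'')$.

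We claim that $c$ is closed. On each symbol $[x',x''\mid y',y'']$, the right action of an element of $N_0$ agrees with the left action of an element of $N$. So $c$ is $N_0$-invariant. Every hyperplane of $\F^h$ is $N_0$-conjugate to one of the form $H'\oplus\F^{h''}$ or $\F^{h'}\oplus H''$. After replacing $c',c''$ by right translates, we may assume $H'=\F^{h'-1}$ or $H''=\F^{h''-1}$.

In the first case, moving the last vector of $x'$ behind the bar turns $c$ into $e_N(\delta c'\times c'')=0$. In the second case we move the last vector of $x''$ behind the bar and then past $y'$, using \eqref{swap}. This gives
\[
\delta c=(-q)^{-(n'-h')}e_N(c'\times\delta c'')=0,
\]
which proves the claim.

Now take bases $w',w''$ of $W',W''$, and put $w:=(w'_{\le h'},w''_{\le h''},w'_{>h'},w''_{>h''})$. Let $U=U'\oplus U''$ be the span of the first $h$ vectors of $w$. For $\nu\in N$, the flag $\nu[x',x''\mid y',y'']$ starts at $U$ exactly when $x'$ spans $U'$, $x''$ spans $U''$ and $\nu U=U$. In that case $\nu$ fixes the subspaces in the flag, and changes only the marking, by $\nu|_U\in N_0$. The stabilizer of $U$ in $N$ maps onto $N_0$. So if $q^d$ is its index in $N$, then
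\[
\langle c,w\rangle=q^{-d}\,e_{N_0}\big(\langle c',w'\rangle\times\langle c'',w''\rangle\big),
\]
where $G_{h'}\times G_{h''}$ is embedded block diagonally. Taking linear combinations gives $e_{N_0}\in\fa_{h,n}$.
\end{proof}

The second construction uses Kondo's Gauss sum \cite{Kon}, the central element
\[
z_m:=\sum_{g\in G_m}\psi(-\tr g)\,g\in\kk G_m,\qquad z_0:=1.
\]
For $m\ge1$ and $\tau\in\F^\times$, define $g_\tau\in G_m$ by $(x_1,\dots,x_m)g_\tau=(\tau x_m,x_1,\dots,x_{m-1})$. Put
\[
\gamma_m:=\sum_{\tau\ne0}\chi_m(\tau)g_\tau,\qquad\text{where }\chi_1(\tau):=\psi(-\tau)\text{ and }\chi_m:=1\text{ for }m\ge2.
\]
Part (2) below is a form of the familiar expression of this Gauss sum through Bessel functions.

\begin{lem}\label{gauss}
Let $m\ge1$.
\begin{enumerate}
\item $\delta(cz_m)=-q^{m-1}\,\delta(c)\,z_{m-1}$ for all $c\in\C_m(W)$.
\item $e_mz_m=q^{m-1}|L_m|\;e_m\gamma_me_m$.
\end{enumerate}
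\end{lem}
\begin{proof}
(1) The chain $\delta(cg)$ depends only on the first $m-1$ columns of $g$. Fix these columns, and let $H$ be their span. Summing over the last column $v$ gives the factor
\[
\sum_{v\notin H}\psi(-v_m)=-\sum_{v\in H}\psi(-v_m).
\]
This is $-q^{m-1}$ if $H=\F^{m-1}$, and $0$ otherwise.

(2) For $m=1$ we have $z_1=\gamma_1$, so let $m\ge2$. For $u\in L_m$ we have $gue_m=\psi_m(u)ge_m$ and $\tr(gu)=\tr g+\sum_{i<j}g_{ij}u_{ji}$. Averaging over $u$ gives
\[
z_me_m=\sum_{g\in\mathcal H}\psi(-\tr g)\,ge_m,
\]
where $\mathcal H$ is the set of $g\in G_m$ with $g_{i,i+1}=1$ and $g_{ij}=0$ for $j>i+1$. Each $g\in\mathcal H$ is uniquely a product
\[
ug_\tau u'=\begin{pmatrix}u_0&0\\ w&1\end{pmatrix}\begin{pmatrix}0&I\\ \tau&0\end{pmatrix}\begin{pmatrix}1&0\\ v&I\end{pmatrix}=\begin{pmatrix}u_0v&u_0\\ wv+\tau&w\end{pmatrix}
\]
with $u\in L_m$, $\tau\in\F^\times$ and $v\in\F^{m-1}$. The last matrix shows that $\psi(\tr g)=\psi_m(u)\psi_m(u')$. Hence $\psi(-\tr g)\,e_mge_m=e_mg_\tau e_m$. Now sum over $\mathcal H$.
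\end{proof}

\begin{prop}\label{generic}
For $h\ge1$ we have $e_h\in\fa_{h,2h}$.
\end{prop}
\begin{proof}
\emph{Step 1: if $c=ce_h$ and $\delta c=0$, then $c$ is closed.}
Every hyperplane of $\F^h$ is $L_h$-conjugate to a coordinate hyperplane $H_i$, the one omitting the $i$-th basis vector. So it suffices to consider these. For $i=h$ the vanishing is the hypothesis. For $i<h$, the matrices $u_t:=1+tE_{i+1,i}$ fix $H_i$ pointwise. If $g\F^{h-1}=H_i$, it follows that $\delta(cg)=\delta(cu_tg)=\psi(t)\delta(cg)$. Summing over $t$ gives $\delta(cg)=0$.

\smallskip
\emph{Step 2: the maps $\Theta_s$.}
Let $W=A\oplus B$, where $A$ has basis $a_1,\dots,a_h$ and $B$ has basis $b_1,\dots,b_h$. Let $L_h$ act on $A$ through the given basis and trivially on $B$. Put $N:=1+\Hom(B,A)$ and $\eps:=e_Ne_h\in\kk[\GL(W)]$. Then $\eps\nu=\eps$ for $\nu\in N$, and $\eps u=\psi_h(u)\eps$ for $u\in L_h$. For $0\le s,m\le h$ define
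\[
\Theta_s\colon\C_m(B)\to\C_{s+m}(W),\qquad
[x\mid y]\mapsto\eps\,[a_1,\dots,a_s,x\mid y,a_{s+1},\dots,a_h]\,e_{s+m}.
\]
Note that $\Theta_s(\eta)=\Theta_s(\eta e_m)$. We claim that for $\eta=\eta e_m\in\C_m(B)$,
\begin{align}
\delta\Theta_s(\eta)&=q^{-s}\,\Theta_s(\delta\eta)+q^{-1}(-q)^{h-m}\,\Theta_{s-1}(\eta\gamma_m)&&\text{if }m\ge1,\label{key}\\
\delta\Theta_s(\eta)&=(-q)^h\,\Theta_{s-1}(\eta)&&\text{if }m=0,\ s\ge1,\label{key0}
\end{align}
where $\Theta_{-1}:=0$.

If $m=0$, the right action of $L_s$ on $[a_1,\dots,a_s\mid y,a_{s+1},\dots,a_h]$ agrees with its left action. So the factor $e_s$ is absorbed by $\eps$. Then \eqref{key0} follows by moving $a_s$ past $y$ with \eqref{swap}.

Let $m\ge1$. The case $s=0$ of \eqref{key} holds because $e_m$ is then redundant in $\Theta_0(\eta)$. So assume $s\ge1$, and put $r:=s+m$. The idempotent $e_r$ is the product of $e_{r-1}$ and the twisted average over the last row of $L_r$. The factor $e_{r-1}$ commutes with $\delta$. The average over the last-row entries in columns $s+1,\dots,r-1$ is redundant, since $\eta=\eta e_m$. Therefore
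\[
\delta\Theta_s(\eta)=q^{-s}\sum_{t\in\F^s}\chi_m(t_s)\,D_t(\eta),
\]
where
\[
D_t[x\mid y]:=\eps\,[a_1+t_1x_m,\dots,a_s+t_sx_m,x_1,\dots,x_{m-1}\mid x_m,y,a_{s+1},\dots,a_h]\,e_{r-1}.
\]
We have $D_0(\eta)=\Theta_s(\delta\eta)$.

Now let $t\neq0$. Let $i$ be the last index with $t_i\ne0$, and let $t'$ be obtained from $t$ by replacing $t_1,\dots,t_{i-1}$ with $0$. Put $u:=1-\sum_{l<i}(t_l/t_i)E_{il}$. Acting by $u$ on the right of the symbol for $t$ gives the same result as acting by $u$ on the left of the symbol for $t'$. Both actions contribute the same character value, so $D_t=D_{t'}$.

Next apply the element of $N$ that sends $x_m$ to $x_m-t_i^{-1}a_i$ and fixes the other vectors of $a,x,y$. This yields
\[
D_t[x\mid y]=\eps\,[a_1,\dots,a_{i-1},t_ix_m,a_{i+1},\dots,a_s,x_1,\dots,x_{m-1}\mid a_i,y,a_{s+1},\dots,a_h]\,e_{r-1}.
\]
If $i<s$, this marked flag is fixed by the maps $a_i\mapsto a_i+\tau a_{i+1}$, which multiply $\eps$ by $\psi(\tau)$. Hence $D_t=0$. If $i=s$, moving $a_s$ past the $h-m$ vectors of $y$ with \eqref{swap} gives
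\[
D_t[x\mid y]=(-q)^{h-m}\,\Theta_{s-1}([x\mid y]g_{t_s}).
\]
Each value of $t_s$ occurs for $q^{s-1}$ vectors $t$, and \eqref{key} follows.

\smallskip
\emph{Step 3: the closed chain.}
Put $\eta_h:=[b_1,\dots,b_h\mid\ ]\,e_h$ and $\eta_{m-1}:=\delta\eta_m$. Then $\eta_m=\eta_me_m\in\C_m(B)$. Writing $m=h-s$, define
\[
c_s:=\Theta_s(\eta_mz_m^m)\quad(0\le s\le h),\qquad d_s:=\Theta_s(\eta_{m-1}z_{m-1}^m)\quad(0\le s<h),
\]
and put $d_{-1}=d_h=0$. By \eqref{key}, \eqref{key0} and Lemma \ref{gauss},
\[
\delta c_s=\kappa_sd_s+\kappa'_sd_{s-1}\qquad\text{for some }\kappa_s,\kappa_s'\in\pm q^{\mathbb Z}.
\]
Set $\lambda_h:=1$ and $\lambda_s:=-\lambda_{s+1}\kappa'_{s+1}/\kappa_s$. Then $c:=\sum_s\lambda_sc_s$ satisfies $\delta c=0$ and $c=ce_h$. By Step 1, it is closed.

It remains to compute $\langle c,w\rangle$ for $w:=(a_1,\dots,a_h,b_1,\dots,b_h)$. For $s<h$, the flags occurring in $c_s$ start at subspaces with nonzero image in $W/A$, so they contribute nothing. For $s=h$, the group $N$ fixes the symbols involved, and the left and right actions of $L_h$ on them agree. Thus
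\[
c_h=\frac1{|L_h|}\sum_{u\in L_h}\psi_h(u)^{-1}\,[a\mid bu]\,e_h .
\]
The flag of the basis $bu$ is the flag of a permutation of $b$ only when $u=1$. So $\langle c,w\rangle=|L_h|^{-1}e_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
Proposition \ref{product} with $h''=0$ reduces us to $n=2h$. We use induction on $h$. If $\alpha$ has at least two parts, then $e_\alpha=e_\alpha e_N$, where $N$ is the unipotent radical of a maximal parabolic subgroup. The group $N$ is conjugate to some $N_0$ with $h',h''\ge1$. So $e_\alpha\in\fa_{h,2h}$ by Proposition \ref{product} and the induction hypothesis. The remaining idempotent $e_h$ lies in $\fa_{h,2h}$ by Proposition \ref{generic}. Lemma \ref{gg} finishes the proof.
\end{proof}

\section{$\VI$-modules}

\para{Induced modules.}
A representation $Y$ of $G_m$ is the same thing as a functor $U\mapsto Y_U$ on $m$-dimensional spaces and isomorphisms. It defines the \textbf{induced} module
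\[
M(Y)_W:=\bigoplus_{U\subseteq W,\ \dim U=m}Y_U .
\]
The functor $M$ is exact, and the modules $M(\kk G_m)$ are projective generators. We use one formal fact from \cite[\S3.1]{Nag}: if $t_0(V)<\infty$ and $\hv1(V)=0$, then $V$ has a finite filtration with induced quotients, and is acyclic.

\para{The Koszul complex.}
Let $\St(X)$ be the Steinberg module of $X$. It is the group of integer-valued functions on complete flags in $X$ whose sum over every panel is zero. For $\dim W=n$ and $m=n-a$, put
\[
K_a(V)_W:=\bigoplus_{\dim U=m}V_U\otimes\St(W/U).
\]
We regard an element $y$ as a function that assigns to each flag $U_m\subset\dots\subset U_n$ an element of $V_{U_m}$. The differential $\partial$ maps these values into $V_{U_{m+1}}$ and sums over $U_m$.

For the constant module $\mathbb Z$ and $W\ne0$, this complex is exact. This well-known fact (see \cite{Lus}) follows from the Solomon--Tits theorem, by filtering the contractible complex of chains of proper subspaces by the dimension of the smallest member. Now $K(M(Y))_W$ is the sum over $U$ of $Y_U\otimes K(\mathbb Z)_{W/U}$, so it has homology only in degree $0$. Since $K$ is an exact functor with the correct $\co_0$, we conclude that
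\[
\hv a(V)_W\cong\co_a(K(V)_W).
\]
In particular $\VI$-homology does not depend on the ring of scalars. It also commutes with filtered colimits and with flat extension of scalars.

\subsection{Explicit bounds}

For a cochain complex $T$ of $\VI$-modules, let $K(T)$ be the total complex, with $K_a(T^i)$ placed in cohomological degree $i-a$.

\begin{prop}\label{survive}
Assume $q\in\kk^\times$. Suppose that $\co^j(T)_h\neq0$, and that $\co^i(T)_m=0$ whenever $m>h$ and $i+m=j+h+1$. Then
\[
\co^{j+h-n}(K(T)_n)\neq0\qquad\text{for all }n\ge2h .
\]
\end{prop}
\begin{proof}
The ring $\kk[\zeta]/(1+\zeta+\dots+\zeta^{p-1})$ is free over $\kk$, so we may assume the hypotheses of Section \ref{sec:chains}. Put $W:=\F^n$. View $K(T)_W$ as a double complex whose $m$-th column is $K_{n-m}(T)_W$. That column has cohomology
\begin{equation}\label{column}
\bigoplus_{\dim U=m}\co^i(T)_U\otimes\St(W/U)\qquad\text{in total degree }i+m-n .
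\end{equation}
The columns with $m>h$ form a subcomplex, and by hypothesis it has no cohomology in degree $j+h+1-n$. Let $Q$ be the quotient by this subcomplex. Then $\co^{j+h-n}(K(T)_W)\to\co^{j+h-n}(Q)$ is onto, so it suffices to show that the target is nonzero.

For any $\VI$-module $V$, a marked flag $(f,U_\bullet)$ of level $m$ defines a natural map
\[
K_{n-m}(V)_W\to V_m,\qquad y\mapsto f^{-1}_*\,y(U_\bullet).
\]
Panel sums give the zero map, so we obtain a natural map $\xi_c$ for every $c\in\C_m(W)$.

For each hyperplane $H\subset\F^h$, choose $g_H\in G_h$ with $g_H\F^{h-1}=H$. For $c\in\C_h(W)$, the definition of $\partial$ gives
\[
\xi_c\circ\partial=\sum_H\,(g_H|_{\F^{h-1}})_*\circ\xi_{\delta(cg_H)} .
\]
So $\xi_c\partial=0$ when $c$ is closed. In that case $\xi_c$, extended by zero on the other columns, is a chain map $Q\to T_h$, up to shift and sign.

In the other direction, a basis $w$ of $W$ gives an isomorphism $f_0$ from $\F^h$ to $U:=\langle w_1,\dots,w_h\rangle$. It also gives the apartment class $s_w\in\St(W/U)$, the alternating sum of the flags of the permutations of $w_{h+1},\dots,w_n$. Since the $h$-th column is a subcomplex of $Q$, we get a chain map
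\[
\iota_w\colon T_h\to Q,\qquad v\mapsto f_{0*}v\otimes s_w .
\]
The composite $\xi_c\iota_w$ is multiplication by the image of $\langle c,w\rangle$ under $g\mapsto g^{-1}$. By Theorem \ref{unit}, the identity of $T_h$ is a finite sum of such composites. So $\co^j(T)_h$ is a $\kk$-module summand of a finite sum of copies of $\co^{j+h-n}(Q)$, and the latter cannot vanish.
\end{proof}

Call a complex $T=(T^0\to T^1\to\cdots)$ a \textbf{model} of $V$ if $T^0=V$, the modules $T^j$ are acyclic for $j\ge1$, and each $\co^j(T)$ has finite degree.

\begin{cor}\label{model}
Assume $q\in\kk^\times$, and let $T$ be a model of $V$. Put $h_j:=\deg\co^j(T)$. If $T$ is exact, then $V$ is acyclic. Otherwise
\[
\reg(V)=\sup\{h_j+j:h_j\ge0\},
\]
and if the index $j$ attains this supremum, then $t_a(V)-a=\reg(V)$ for all $a\ge\max\{1,h_j-j\}$.
\end{cor}
\begin{proof}
The complex $K(T^{\ge1})$ has cohomology only in degrees $\ge1$. Hence
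\[
\hv a(V)_n\cong\co^{-a}(K(T)_n)\qquad\text{for }a\ge1.
\]
If this group is nonzero, then by \eqref{column} there are $i,m$ with $\co^i(T)_m\neq0$ and $i+m=n-a$. This proves the first assertion and the upper bound for $\reg(V)$.

Conversely, suppose that $h_j\ge0$, and that $h_j+j\ge h_i+i$ for all $i\le j$ with $h_i\ge0$. Then Proposition \ref{survive} applies with $h=h_j$, because its hypothesis involves only indices $i\le j$. Take $n=a+h_j+j$. The condition $n\ge2h_j$ becomes $a\ge h_j-j$, and so
\[
\hv a(V)_{a+h_j+j}\ne0\qquad\text{for all }a\ge\max\{1,h_j-j\}.
\]
The supremum of $h_j+j$ over such indices $j$ is the whole supremum, which proves the rest.
\end{proof}

\subsection{Shifts and local cohomology}

We now produce models that compute local cohomology. The next two lemmas adapt standard arguments for $\FI$-modules; see \cite{Dja,CMNR}. They hold over any $\kk$.

\begin{lem}\label{vanish}\leavevmode
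\begin{enumerate}
\item If $\deg V<\infty$, then $\lc j(V)=0$ for $j\ge1$.
\item If $V\to\Sigma^XV$ is a split injection for every $X$, then $\lc j(V)=0$ for all $j$.
\item If $V$ is acyclic and $t_0(V)<\infty$, then $\lc j(V)=0$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For an injective $\kk$-module $E$, the $\VI$-module of functions $\Hom_{\VI}(-,\F^m)\to E$ is injective and has degree at most $m$. So $V$ has an injective resolution by modules of degree at most $\deg V$. Such modules are torsion.

(2) Let $V\to J$ be an injective resolution, and let $x\in J^j_W$ be a torsion cocycle. Then $x$ is killed by $J\to\Sigma^XJ$ for some $X$. Since $\Sigma^X$ is exact, a retraction $\Sigma^XV\to V$ lifts to a chain map $\Sigma^XJ\to J$. The composite $J\to\Sigma^XJ\to J$ is homotopic to the identity and kills $x$. Homotopies preserve torsion, so $x$ is a coboundary in $\lc0(J)$.

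(3) The module $V$ has a finite filtration with induced quotients. For $M(Y)$, projecting $M(Y)_{W\oplus X}$ onto the summands with $U\subseteq W$ gives the splitting required in (2).
\end{proof}

\begin{lem}\label{build}
Let $\mathcal M$ be a class of $\VI$-modules with finite $t_0$. Assume that for each $C\in\mathcal M$ and all $X$ of large dimension, $\Sigma^XC$ is acyclic and $\coker(C\to\Sigma^XC)\in\mathcal M$. Then every $V\in\mathcal M$ has a model $T$ with $\co^j(T)\cong\lc j(V)$ for all $j$, such that $\Sigma^XT$ is a model of $\Sigma^XV$ for every $X$.
\end{lem}
\begin{proof}
Every injection $\F^m\to W\oplus X$ factors through $W'\oplus X$ for some $W'\subseteq W$ with $\dim W'\le m$. Hence $t_0(\Sigma^XC)\le t_0(C)$.

Put $C^0:=V$. Inductively, choose $X_j$ so large that the hypothesis holds for $C^j$ and all spaces of dimension at least $\dim X_j$. Put
\[
T^{j+1}:=\Sigma^{X_j}C^j,\qquad C^{j+1}:=\coker(C^j\to T^{j+1}).
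\]
The composites $T^j\to C^j\to T^{j+1}$ form a complex, and all shifts of $T^{j+1}$ are acyclic.

By Lemma \ref{vanish}(3), $T^{j+1}$ has no local cohomology, and in particular no torsion. So
\[
\co^j(T)=\ker(C^j\to T^{j+1})=\lc0(C^j).
\]
This module has finite degree, since its shift by $X_j$ is a torsion submodule of $T^{j+1}$. Finally, Lemma \ref{vanish} gives
\[
\lc i(C^j)\cong\lc i\big(C^j/\lc0(C^j)\big)\cong\lc{i-1}(C^{j+1})\qquad\text{for }i\ge1 .
\]
Hence $\lc j(V)\cong\lc0(C^j)$.
\end{proof}

\begin{prop}\label{shift}
Assume $q\in\kk^\times$. Suppose $t_0(V)\le g$ and $t_1(V)\le r$, where $0\le g\le r$. Then $\reg(V)\le g+r-1$, and $\Sigma^XV$ is acyclic for $\dim X\ge g+r$. Moreover $V$ has a model $T$ with $\co^j(T)\cong\lc j(V)$ for all $j$.
\end{prop}
\begin{proof}
Suppose first that $\kk=\mathbb Z[1/q]$ and that $V$ is finitely generated. The bound on the regularity is Theorem \ref{known}(3). By Theorem \ref{known}(1), Lemma \ref{build} applies to the class of finitely generated modules; let $T$ be the resulting model. Corollary \ref{model} gives $\deg\co^j(T)\le g+r-1$ for all $j$. So for $\dim X\ge g+r$, the complex $\Sigma^XT$ is an exact model of $\Sigma^XV$. Hence $\Sigma^XV$ is acyclic.

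In general, regard $V$ as a $\VI$-module over $\mathbb Z[1/q]$. It is the cokernel of a map $P_1\to P_0$ between sums of representable modules, generated in degrees at most $r$ and at most $g$ respectively. So $V$ is a filtered colimit of finitely generated modules with $t_0\le g$ and $t_1\le r$. The first two assertions pass to the colimit.

It follows that Lemma \ref{build} applies over $\kk$ to the class of modules presented in finite degrees. Indeed, if $C$ is such a module and $\Sigma^XC$ is acyclic, then the cokernel of $C\to\Sigma^XC$ has $t_0\le t_0(C)$ and $t_1\le t_0(C)$.
\end{proof}

\begin{rem}\label{equal}
Take $\kk=\F$ and $V_W:=W$. By Lemma \ref{vanish}(2), $V$ has no local cohomology. But $\hv1(V)_2$ is the kernel of $\bigoplus_{\text{lines }\ell}\ell\to\F^2$, which is nonzero. So the hypothesis $q\in\kk^\times$ is needed in Theorem \ref{main}(1).
\end{rem}

\subsection{Monotonicity and sharpness}

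\begin{prop}\label{mono}
Assume $q\in\kk^\times$, and let $V$ be any $\VI$-module. If $\hv a(V)_n\ne0$ with $a\ge1$, then $\hv{a+1}(V)_m\ne0$ for some $m$ with $n<m\le2n$.
\end{prop}
\begin{proof}
We may again assume that $\kk$ contains $\zeta$. Let $\phi\in\Hom(\F^n,\F^n)$ act on $W:=\F^n\oplus\F^n$ by $(x,y)\mapsto(x,y+\phi x)$. Let $\Phi(V)\subseteq V_W$ be the eigenspace for the character $\psi(\tr\phi)$. Then $\Phi$ is an exact functor.

Let $Y$ be a representation of $G_m$. Suppose that $U\subseteq W$ projects onto a proper subspace $\bar U$ of the first summand. The maps $\phi$ vanishing on $\bar U$ act trivially on $Y_U$, and the trace is not identically zero on them. So the projector onto $\Phi M(Y)$ kills $Y_U$. Hence $\Phi M(Y)=0$ if $m<n$. If $m=n$, the remaining subspaces $U$ are the graphs of the maps $\phi$. These are permuted simply transitively, so $\Phi M(Y)\cong Y$. Clearly $\Phi M(Y)=0$ if $m>2n$.

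Now let $P\to V$ be a resolution by sums of representable modules. Filter $P$ by the subcomplexes $P^{\le m}$ generated in degrees at most $m$. The $m$-th graded piece is $M(\hv0(P)_m)$, and its homology is $M(\hv\star(V)_m)$. It follows that $\co_a(\Phi P^{\le n})\cong\hv a(V)_n\ne0$.

Since $\co_a(\Phi P)=0$, we get $\co_{a+1}(\Phi P/\Phi P^{\le n})\neq0$. Therefore $\Phi M(\hv{a+1}(V)_m)\neq0$ for some $m$ with $n<m\le2n$.
\end{proof}

\begin{exam}\label{sharp}
Let $\kk=\mathbb Q$ and $h\ge2$. Put $Z_U:=\St(U)\otimes\mathbb Q$ if $\dim U\in\{h-1,h\}$, and $Z_U:=0$ otherwise. For a hyperplane $H\subset U$ with $\dim U=h$, let $Z_H\to Z_U$ append $U$ to each flag and then project orthogonally onto $Z_U$. This defines a $\VI$-module $Z$ of degree $h$. We claim that
\[
\hv a(Z)_{a+h}=0\qquad\text{for }1\le a<h .
\]

Put $n:=a+h$, and let $E$ be the space of rational functions on complete flags in $\F^n$. The Hecke algebra $\mathcal A:=\operatorname{End}_{G_n}(E)$ is semisimple. Its standard generators $T_i$ satisfy $(T_i-q)(T_i+1)=0$. Let $\pi_m^+$ and $\pi_m^-$ be the idempotents of the characters $T_i\mapsto q$ and $T_i\mapsto-1$ of the subalgebra generated by the $T_i$ with $i\ne m$.

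The Koszul complex of $Z$ in degree $n$ is the map $\pi_h^-\colon\pi_{h-1}^-E\to\pi_h^-E$. It is onto if and only if $\pi_h^-\pi_{h-1}^-\mathcal A=\pi_h^-\mathcal A$. The automorphism $T_i\mapsto q-1-T_i$ of $\mathcal A$ exchanges $\pi_m^+$ and $\pi_m^-$. So this is equivalent to the surjectivity of $\pi_h^+\colon\pi_{h-1}^+E\to\pi_h^+E$.

The latter map is a nonzero multiple of the incidence matrix between the subspaces of $\F^n$ of dimensions $h-1$ and $h$. This matrix has full rank by Kantor's theorem \cite{Kan}. For $n\le2h-1$ there are at least as many subspaces of dimension $h-1$ as of dimension $h$. So the map is onto, and the claim follows.
\end{exam}

\begin{proof}[Proof of \textbf{\emph{Theorem \ref{main}}}]
By Proposition \ref{shift}, $\reg(V)$ is finite and $V$ has a model whose cohomology is $\lc\star(V)$. Parts (1) and (3) now follow from Corollary \ref{model}.

Since $V$ is not acyclic, $\hv1(V)\ne0$. Also $\hv1(V)_0=0$, so $t_1(V)\ge1$. Proposition \ref{mono} then gives (2).

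For sharpness, let $V$ be the $j$-th syzygy module in a resolution of the module $Z$ of Example \ref{sharp} by finitely generated projectives. By Lemma \ref{vanish}, the only nonzero local cohomology of $V$ is $\lc j(V)\cong Z$. So $\reg(V)=h+j$. For $1\le a<h-j$ we have
\[
\hv a(V)_{a+h+j}\cong\hv{a+j}(Z)_{a+j+h}=0,
\]
and therefore $t_a(V)-a<\reg(V)$.
\end{proof}

\section{Finite generation over the Steinberg algebra}

For a hyperplane $H\subset W$, appending $W$ to a marked flag defines a map $\C_m(H)\to\C_m(W)$. The panel relations make $\C_m$ a module over the Steinberg algebra. We show that it is noetherian, by combining the idempotents $e_\alpha$ with a Gr\"obner argument in the style of \cite{SS17}.

\begin{prop}\label{noeth}
If $\kk$ is noetherian and $q\in\kk^\times$, then $\C_m$ is a noetherian module over the Steinberg algebra.
\end{prop}
\begin{proof}
By faithful flatness we may assume that $\kk$ contains $\zeta$. Let $v_1,\dots,v_n$ be the standard basis of $\F^n$, and let $\alpha$ be a composition of $n$. Consider the vectors $\beta$ with $0\le\beta_i\le\alpha_i$ and $\sum\beta_i=m$. For such a $\beta$, let $S$ consist of the first $\beta_i$ indices of the $i$-th block, for each $i$. Define
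\[
\sigma_{\alpha,\beta}\colon\kk G_m\to e_\alpha\C_m(\F^n),\qquad g\mapsto e_\alpha[v_S\mid v_{S^c}]\,g,
\]
where both lists are in increasing order.

\emph{The images of these maps span $e_\alpha\C_m(\F^n)$.}
By the Bruhat decomposition, every marked flag has the form $u[v_S\mid y]g$. Here $u\in L_n$, $g\in G_m$, $S$ is some set of $m$ indices, and $y$ is an ordering of $v_{S^c}$. For $i<l$, relation \eqref{panel} shows that $e_\alpha[\cdots\mid\cdots v_l,v_i\cdots]$ is a multiple of $e_\alpha[\cdots\mid\cdots v_i,v_l\cdots]$. So we may take $y$ increasing. If $i\notin S$ and $i+1\in S$ lie in one block, then the symbol is fixed by the maps $v_i\mapsto v_i+tv_{i+1}$, and so $e_\alpha$ kills it. The remaining sets $S$ are those defined by the vectors $\beta$.

\emph{Elementary steps.}
An elementary step $(\alpha,\beta)\to(\alpha',\beta')$ either increases one $\alpha_i$ by $1$, or inserts a new part with $\alpha'_i=1$ and $\beta'_i=0$. It determines an order-preserving embedding of standard bases $\F^n\to\F^{n+1}$, which misses the last vector of the $i$-th block. Let $\mu\colon\C_m(\F^n)\to\C_m(\F^{n+1})$ be the corresponding structure map.

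The character $\psi_{\alpha'}$ restricts to $\psi_\alpha$ on $L_n$, so $e_{\alpha'}\mu e_\alpha=e_{\alpha'}\mu$. The map $\mu$ appends the new basis vector. We move it past the vectors of the later blocks using \eqref{swap}, and obtain
\begin{equation}\label{step}
e_{\alpha'}\,\mu\,\sigma_{\alpha,\beta}=(-q)^d\,\sigma_{\alpha',\beta'}\qquad\text{for some }d\ge0 .
\end{equation}

Order the pairs $(\alpha,\beta)$ by sequences of elementary steps. This is the subword order on words in the letters $(\alpha_i,\beta_i)$, where one letter is below another if it has the same $\beta_i$ and no larger $\alpha_i$. By Higman's lemma \cite{Hig}, it is a well-quasi-order.

\emph{Leading coefficients.}
For a submodule $N\subseteq\C_m$, put
\[
J_{\alpha,\beta}(N):=\Big\{g\in\kk G_m:\ \sigma_{\alpha,\beta}(g)\in e_\alpha N_{\F^n}+\sum_{\tilde\beta<_{\rm lex}\beta}\operatorname{im}\sigma_{\alpha,\tilde\beta}\Big\}.
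\]
Elementary steps preserve the lexicographic order. So by \eqref{step}, $J_{\alpha,\beta}(N)$ increases with $(\alpha,\beta)$.

Suppose that $N\subseteq N'$ have the same modules $J_{\alpha,\beta}$. Induction on $\beta$, together with the spanning statement, gives $e_\alpha N_{\F^n}=e_\alpha N'_{\F^n}$ for all $\alpha$. Then $N=N'$ by Lemma \ref{gg}.

Given an infinite chain $N^1\subsetneq N^2\subsetneq\cdots$, we can therefore choose pairs $\omega_i$ with $J_{\omega_i}(N^i)\subsetneq J_{\omega_i}(N^{i+1})$. Along a subsequence on which the $\omega_i$ increase, the modules $J_{\omega_i}(N^i)$ form a strictly increasing chain in the noetherian $\kk$-module $\kk G_m$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \textbf{\emph{Theorem \ref{fg}}}]
For a hyperplane $H\subset W$, restriction to the flags passing through $H$ defines a map $K_a(V)_W\to K_{a-1}(V)_H$ that commutes with $\partial$. The dual maps make
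\[
D^m\colon W\mapsto K_{\dim W-m}(V)_W^*
\]
a module over the Steinberg algebra, and the dual differentials $D^{m+1}\to D^m$ are module maps.

The rule $c\otimes\lambda\mapsto\lambda\circ\xi_c$ is a surjection of modules $\C_m\otimes V_m^*\to D^m$. Since $V_m$ is finite-dimensional, $D^m$ is noetherian by Proposition \ref{noeth}. Hence its subquotient $W\mapsto\hv{\dim W-m}(V)^*_W$ is finitely generated. This subquotient vanishes for $m>\max\{t_0(V),\reg(V)\}$, so only finitely many $m$ contribute.
\end{proof}

\end{document}
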